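\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\had}{had}
\newcommand{\triqed}{\hfill\ensuremath{\vartriangleleft}\medskip}

\title{\textbf{Short proofs of Hadwiger's Conjecture for
$\{\text{co-claw},\text{co-gem}\}$-free graphs and
$\{\text{fork},\text{antifork}\}$-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carter and Yip showed that a graph $G$ with no induced co-claw or co-gem has a
$K_{\chi(G)}$-model whose branch sets all have at most two vertices. For graphs
with no induced fork or antifork they showed the same, with one branch set
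allowed to be larger. Their proofs depend on the Strong Perfect Graph Theorem
and on a structure theorem of Chudnovsky, Cook, and Seymour. We prove both
results without either tool. The first follows from a single reduction at an
arbitrary induced 4-vertex path, and we reduce the second directly to the first.
We quote only Vizing's theorem and the fact that $P_4$-free graphs are perfect.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\chi(G)$, $\omega(G)$ and
$\overline G$ for the chromatic number, clique number and complement of $G$, and
$\had(G)$ for the order of a largest complete minor of $G$. The path on $n$
vertices is $P_n$, and $\sqcup$ denotes disjoint union. Given a graph or a set of
graphs $S$, we call $G$ \emph{$S$-free} if it has no induced copy of $S$, or of
any member of $S$, respectively.

In 1943, Hadwiger proposed the following.

\begin{conjecture}[\cite{Hadwiger}]
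Every graph $G$ satisfies $\had(G)\ge\chi(G)$.
\end{conjecture}

Its history is told in~\cite{Seymour}, and~\cite{CV} surveys the results for
classes defined by forbidden induced subgraphs. A recent preprint~\cite{OpenAI}
gives counterexamples with independence number~2, which adds interest to the
question of which classes satisfy the inequality.

The \emph{co-claw} is $K_3\sqcup K_1$, the \emph{co-gem} is $P_4\sqcup K_1$, and
the \emph{diamond} is $K_4$ minus an edge. Attaching a pendant vertex to a leaf
of $K_{1,3}$ gives the \emph{fork}. Attaching a pendant vertex to a degree-2
vertex of the diamond gives its complement, the \emph{antifork}. Carter and
Yip~\cite{CY} verified Hadwiger's inequality for two classes defined by these
graphs, and they also controlled the shape of the minor.

A \emph{$K_t$-model} in $G$ consists of $t$ disjoint non-empty vertex sets, the
\emph{branch sets}, such that each induces a connected subgraph and every two are
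joined by an edge. As in~\cite{CY}, a model is \emph{small} if no branch set has
more than two vertices, and \emph{semi-small} if at most one does. The largest
$t$ admitting a small (respectively, semi-small) $K_t$-model is $\had_2(G)$
(respectively, $\had_2^+(G)$). Thus
$\omega(G)\le\had_2(G)\le\had_2^+(G)\le\had(G)$. We give simpler proofs of both
main theorems of~\cite{CY}.

\begin{theorem}[{\cite[Theorem 1.4]{CY}}]\label{thm:fork}
Every $\{\text{fork},\text{antifork}\}$-free graph $G$ satisfies
$\had_2^+(G)\ge\chi(G)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CY}}]\label{thm:gem}
Every $\{\text{co-claw},\text{co-gem}\}$-free graph $G$ satisfies
$\had_2(G)\ge\chi(G)$.
\end{theorem}

The only earlier proofs we know are those in~\cite{CY}. For
Theorem~\ref{thm:gem}, Carter and Yip classify the ways a vertex can attach to a
5-cycle and then, by induction, to each longer odd antihole. They conclude with
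the Strong Perfect Graph Theorem~\cite{SPGT}. For Theorem~\ref{thm:fork}, they go
through the eight outcomes of the structure theorem of Chudnovsky, Cook, and
Seymour~\cite{CCS}. One outcome needs Vizing's theorem, and another needs
Theorem~\ref{thm:gem}. Our proofs quote only the following two classical results.

\begin{theorem}[Seinsche~\cite{Seinsche}]\label{thm:cograph}
Every $P_4$-free graph $G$ satisfies $\chi(G)=\omega(G)$.
\end{theorem}

\begin{theorem}[Vizing~\cite{Vizing}]\label{thm:vizing}
The line graph of a simple graph with maximum degree $\Delta$ is
$(\Delta+1)$-colorable.
\end{theorem}

Our proof of Theorem~\ref{thm:gem} adapts Micu's proof~\cite{Micu} of Hadwiger's
Conjecture for $2K_2$-free graphs, which is reproduced by Song and
Tibbetts~\cite{ST}. Micu takes the two end edges of an induced $P_4$ as branch
sets, and deletes a bipartite subgraph containing the path and every vertex that
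has no neighbor in one of these two sets. Carter and Yip use the same two branch
sets in one case of their analysis of the 5-cycle, deleting only the path. Our
observation is that Micu's reduction works at \emph{every} induced $P_4$ of a
$\{\text{co-claw},\text{co-gem}\}$-free graph, so holes and antiholes need not be
considered at all.

For Theorem~\ref{thm:fork}, we show that a smallest counterexample is
$\{\text{co-claw},\text{co-gem}\}$-free. The opening reductions
(Proposition~\ref{prop:basic}) are standard or come from~\cite{CY}, and we include
their proofs. The plan of removing modules and then asking which diamonds and
triangles are dominating is recalled from~\cite{CCS}, and we claim no credit for
it. The saving is that we follow this plan only for a vertex-critical graph with
$\chi\ge\omega+2$. There each step is short, and no description of the whole class
is needed.

\medskip\noindent
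\textbf{Outline of the paper.} Section~\ref{sec:gem} contains the proof of
Theorem~\ref{thm:gem}, and Section~\ref{sec:fork} deduces Theorem~\ref{thm:fork}.
Section~\ref{sec:further} records a strengthening of Theorem~\ref{thm:gem} and a
question.

\section{Proof of Theorem~\ref{thm:gem}}\label{sec:gem}

\begin{proof}[Proof of Theorem~\ref{thm:gem}]
We use induction on $|V(G)|$. If $G$ is $P_4$-free, then
$\had_2(G)\ge\omega(G)=\chi(G)$ by Theorem~\ref{thm:cograph}. So let $abcd$ be an
induced path, and put $P=\{a,b,c,d\}$. Let $X$ be the set of vertices outside $P$
with exactly one neighbor in $P$, and let $H=G\setminus(P\cup X)$.

First, $G[P\cup X]$ is bipartite. Color $a,c$ red and $b,d$ blue, and give each
vertex of $X$ the color opposite to that of its neighbor in $P$. Suppose that
adjacent vertices $x,y\in X$ get the same color. If they have the same neighbor
$p\in P$, then the triangle $xyp$ and a non-neighbor of $p$ in $P$ form a co-claw.
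Otherwise, by symmetry, $x$ is adjacent to $a$ and $y$ to $c$, and then the path
$baxy$ and the vertex $d$ form a co-gem. So the coloring is proper, and
$\chi(H)\ge\chi(G)-2$.

Second, each vertex $v$ of $H$ has a neighbor in $P$, since $G$ is co-gem-free,
and so has at least two. One of them lies in $\{a,b\}$, since otherwise the
triangle $vcd$ and the vertex $a$ form a co-claw. By symmetry, one lies in
$\{c,d\}$. As $bc$ is an edge, we can add the branch sets $\{a,b\}$ and $\{c,d\}$
to any small model of a complete graph in $H$. By induction,
\[
\had_2(G)\ge\had_2(H)+2\ge\chi(H)+2\ge\chi(G).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:fork}}\label{sec:fork}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:fork} with as
few vertices as possible, $\chi=\chi(G)$ and $\omega=\omega(G)$.

\begin{proposition}\label{prop:basic}
The graph $G$ has the following properties.
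\begin{enumerate}[(i)]
\item $G$ is connected, no clique is a cutset, and $N(u)\not\subseteq N(v)$ for
all distinct vertices $u,v$.
\item $\overline G$ is connected.
\item $\chi\ge\omega+2$, and every vertex has degree at least $\omega+1\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every proper induced subgraph $H$ has
$\chi(H)\le\had_2^+(H)\le\had_2^+(G)\le\chi-1$. Colorings with $\chi-1$ colors can
be glued along a (possibly empty) clique. They can also be extended to a vertex
$u$ if $N(u)\subseteq N(v)$ for some $v\ne u$, or if $u$ has degree less than
$\chi-1$. This proves (i), and shows that all degrees are at least $\chi-1$.

Suppose that $G$ is the complete join of two smaller graphs. Optimal semi-small
models in the two parts together form a model of order at least $\chi$. If it has
two branch sets of size greater than two, then they lie in different parts, and we
replace them by two disjoint edges between them. Each of these edges meets both
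parts, so it is joined to every other branch set. Thus $\had_2^+(G)\ge\chi$, a
contradiction. This proves (ii).

Let $K$ be a maximum clique. Since $\chi>\had_2^+(G)\ge\omega$, all degrees are at
least $\omega$, so each vertex of $K$ has a neighbor outside $K$. By (i),
$G\setminus K$ is connected. Hence $V(G)\setminus K$ and the single vertices of
$K$ form a semi-small $K_{\omega+1}$-model, and so $\chi\ge\omega+2$. In
particular $G$ has an edge, and (iii) follows.
\end{proof}

Below, (i)--(iii) refer to Proposition~\ref{prop:basic}. We need some notation.
Two disjoint vertex sets are \emph{complete} to each other if all edges between
them are present, and \emph{anticomplete} if none is. For $X\subseteq V(G)$, let
$N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let
$R(X)=V(G)\setminus(X\cup N(X))$. Note that $N(R(X))\subseteq N(X)$. We call $X$
\emph{dominating} if $R(X)=\varnothing$. Our aim is to show that all triangles and
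all induced 4-vertex paths are dominating.

A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one
of them. We display the two forbidden induced subgraphs as follows.
\begin{itemize}
\item In a fork $(v;x,y,z;w)$, the vertices $x,y,z$ are pairwise non-adjacent
neighbors of $v$, and $w$ is adjacent to exactly one of them and not to $v$.
\item In an antifork $(s,s';t,t';w)$, the vertices $t,t'$ are non-adjacent common
neighbors of the edge $ss'$, and $w$ distinguishes $t,t'$ and is adjacent to
neither $s$ nor $s'$.
\end{itemize}

A set $X$ is a \emph{module} if no vertex outside $X$ distinguishes two vertices
of $X$. It is \emph{non-trivial} if $2\le|X|<|V(G)|$. The \emph{anticomponents} of
a set $Y$ are the vertex sets of the components of $\overline G[Y]$. Suppose that
\begin{equation}\label{eq:star}
\text{no vertex outside $Y$ distinguishes two non-adjacent vertices of $Y$.}
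\tag{$*$}
\end{equation}
Then each vertex outside $Y$ is complete or anticomplete to each anticomponent.
Distinct anticomponents are complete to each other, so every anticomponent of $Y$
is a module.

\begin{claim}\label{cl:prime}
$G$ has no non-trivial module. Consequently, every proper subset of $V(G)$
satisfying \eqref{eq:star} is a clique.
\end{claim}

Let $X$ be any non-trivial module. By (i), it contains an edge $ss'$. If
$w\notin N(X)$ distinguishes non-adjacent $t,t'\in N(X)$, then $w\in R(X)$ and
$(s,s';t,t';w)$ is an antifork. So $N(X)$ satisfies \eqref{eq:star}, and its
anticomponents are modules.

Now take $X$ to be a maximal non-trivial module. By (ii), $R=R(X)$ is non-empty.
The set $N(R)\subseteq N(X)$ separates $R$ from $X$, so by (i) it contains
non-adjacent vertices $u,u'$. The anticomponent $Z$ of $N(X)$ containing them is a
non-trivial module. Let $r\in R$ be a neighbor of $u$. Then
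$X\cup\{r\}\subseteq N(Z)$, and $r$ is anticomplete to $X$, so $X\cup\{r\}$ lies in
one anticomponent of $N(Z)$. By the first paragraph applied to $Z$, this
anticomponent is a non-trivial module. This contradicts the maximality of $X$.
\triqed

\begin{claim}\label{cl:diamond}
Every triangle contained in an induced diamond is dominating.
\end{claim}

Let $D=\{s,s',t,t'\}$ induce a diamond with $t,t'$ non-adjacent, and let $R=R(D)$.
A vertex $w\in R(\{s,s',t\})$ lies in $R$, since otherwise $(s,s';t,t';w)$ is an
antifork. By symmetry, it therefore suffices to show that $R=\varnothing$.

Let $u\in N(R)$ have a neighbor $r\in R$, and suppose that $u$ is not adjacent to
$t'$.
\begin{itemize}
\item If $u$ is adjacent to neither $s$ nor $s'$, then it is adjacent to $t$, and
$(s,s';t,t';u)$ is an antifork.
\item If $u$ is adjacent to both, then $(s,s';u,t';r)$ is an antifork.
\item If $u$ is adjacent to just one, say $s$, then $(s,t;u,s';r)$ is an antifork
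or $(s;t,t',u;r)$ is a fork, according as $u$ is adjacent to $t$ or not.
\end{itemize}
So $N(R)$ is complete to $t'$, and likewise to $t$. Moreover, $u$ is adjacent to
every neighbor $r'\in R$ of $r$, since otherwise $(u;t,t',r;r')$ is a fork. Hence
each component of $G[R]$ is a module, and so is a single vertex $r$. For such a
vertex $N(r)\subseteq N(t)$, contrary to (i). Thus $R=\varnothing$.
\triqed

Call a triangle \emph{plain} if it lies in no induced diamond. Equivalently, no
vertex outside it has exactly two neighbors in it.

\begin{claim}\label{cl:plain}
If $v_1$ lies in a plain triangle, then $N(v_1)$ is the union of two non-empty
anticomplete cliques, and every neighbor of $v_1$ lies in a plain triangle.
\end{claim}

Let $T=\{v_1,v_2,v_3\}$ be plain. The other vertices fall into $R(T)$, the set $U$
of vertices complete to $T$, and the sets $N_i$ ($i=1,2,3$) of vertices whose only
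neighbor in $T$ is $v_i$.

\emph{$U$ is a clique.} If $z\notin U$ distinguishes non-adjacent $u,u'\in U$, then
$z\notin T$, so $z$ has two non-neighbors $v_i,v_j\in T$. Then $(v_i,v_j;u,u';z)$
is an antifork. So $U$ satisfies \eqref{eq:star}, and Claim~\ref{cl:prime} applies.

\emph{$U$ is anticomplete to each $N_i$.} Suppose that $u\in U$ has a neighbor
$x\in N_i$, and let $j,k$ be the other two indices. Each of the triangles $uv_iv_j$
and $uv_iv_k$ forms a diamond with $x$, so both are dominating. Hence $u$ is
complete to $N_j\cup N_k\cup R(T)$. Since $\{v_j,v_k\}$ is not a module,
$N_j\cup N_k$ is non-empty. Repeating the argument with a vertex of this set in
place of $x$ shows that $u$ is complete to $N_i$ too. So $u$ is adjacent to every
other vertex, contrary to (ii).

\emph{$N_1$ is a clique.} If $z\notin N_1$ distinguishes non-adjacent
$x,y\in N_1$, then $z\notin T\cup U$. So $z$ is non-adjacent to $v_1$ and to some
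$v_j$ with $j\ne1$, and $(v_1;v_j,x,y;z)$ is a fork. Again Claim~\ref{cl:prime}
applies.

Thus $N(v_1)$ is the union of the anticomplete cliques $Q=U\cup\{v_2,v_3\}$ and
$N_1$. Since $|Q|\le\omega-1$, (iii) gives $|N_1|\ge2$. Let $x,y\in N_1$ be
distinct. If a vertex $z$ outside the triangle $v_1xy$ has exactly two neighbors
in it, then $z\notin Q\cup N_1=N(v_1)$. So $z$ is adjacent to $x$ and $y$, and is
non-adjacent to some $v_j$ with $j\ne1$. Then $(x,y;v_1,z;v_j)$ is an antifork.
Hence $v_1xy$ is plain, and every vertex of $N_1$ lies in a plain triangle.
Replacing $T$ by $v_1xy$ exchanges $N_1$ and $Q$, so the same holds for $Q$.
\triqed

\begin{claim}\label{cl:triangle}
Every triangle is dominating.
\end{claim}

Otherwise some triangle is plain, by Claim~\ref{cl:diamond}. Since $G$ is
connected, Claim~\ref{cl:plain} then applies to every vertex. So each vertex $v$
lies in exactly two maximal cliques, and they meet only in $v$. Regard $v$ as an
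edge joining these two cliques. This exhibits $G$ as the line graph of a simple
graph with maximum degree $\omega$. Theorem~\ref{thm:vizing} gives
$\chi\le\omega+1$, contrary to (iii).
\triqed

\begin{claim}\label{cl:p6}
$G$ is $P_6$-free.
\end{claim}

Suppose that $P=\{p_1,\dots,p_6\}$ induces a path in this order, and let $W$ be the
set of vertices complete to $P$. We use Claim~\ref{cl:triangle} repeatedly. A
common neighbor of $p_5,p_6$ is adjacent to $p_1,p_2,p_3$, and hence to $p_4$, so
it lies in $W$. A common neighbor of $p_2,p_3$ is adjacent to $p_5,p_6$, so it also
lies in $W$.

Suppose that $z\notin P\cup W$ is adjacent to $p_3$, and therefore not to $p_2$. If
$z$ is adjacent to $p_4$, then it is adjacent to $p_1$ and $p_6$, and
$(z;p_1,p_4,p_6;p_2)$ is a fork. If not, then $z$ is adjacent to $p_i$ for $i=1,5$,
since otherwise $(p_3;p_2,p_4,z;p_i)$ is a fork. But then $z$ is not adjacent to
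$p_6$, and $(z;p_1,p_3,p_5;p_6)$ is a fork.

So no vertex outside $P\cup W$ is adjacent to $p_3$ or, by symmetry, to $p_4$. For
each $w\in W$ the triangle $wp_3p_4$ is dominating, so $W$ is complete to
$V(G)\setminus W$. By (ii), $W=\varnothing$. Then $p_3$ has degree~2, contrary to
(iii).
\triqed

\begin{claim}\label{cl:p4}
Every induced 4-vertex path is dominating.
\end{claim}

Let $abcd$ be an induced path with vertex set $P$, and suppose that $R=R(P)$ is
non-empty. Let $u\in N(R)$ have a neighbor $r\in R$, and suppose that $u$ is not
adjacent to $c$. Then $u$ is not adjacent to both $a$ and $d$, since otherwise
$(u;a,d,r;c)$ is a fork. If $u$ were adjacent to $b$, it would be adjacent to $a$
(to avoid the fork $(b;a,c,u;r)$) and then to $d$ (as $uab$ is dominating), which
we have just excluded. So $u$ has only one neighbor in $P$, namely $a$ or $d$. Then
$P\cup\{u,r\}$ induces $P_6$, contrary to Claim~\ref{cl:p6}.

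Hence every $u\in N(R)$ is adjacent to $c$, and by symmetry to $b$. The triangle
$ubc$ is dominating, so $u$ is complete to $R$. Thus $R$ is a module, and so is a
single vertex $r$. Now $N(r)\subseteq N(b)$, contrary to (i).
\triqed

\begin{proof}[Proof of Theorem~\ref{thm:fork}]
By Claims~\ref{cl:triangle} and~\ref{cl:p4}, the counterexample $G$ is
$\{\text{co-claw},\text{co-gem}\}$-free. Theorem~\ref{thm:gem} now gives
$\had_2^+(G)\ge\had_2(G)\ge\chi(G)$, a contradiction.
\end{proof}

\section{Further results and open problems}\label{sec:further}

The argument of Section~\ref{sec:gem} proves more than Theorem~\ref{thm:gem}. The
\emph{hammer} is obtained by identifying a vertex of a triangle with an end of
$P_3$. It has the co-claw as a proper induced subgraph, so the next statement
covers a strictly larger class.

\begin{proposition}
Every $\{\text{hammer},\text{co-gem}\}$-free graph $G$ satisfies
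$\had_2(G)\ge\chi(G)$.
\end{proposition}

\begin{proof}
A co-claw appears twice in Section~\ref{sec:gem}, and each time there is also an
induced hammer. The first time, take $x$, $y$ and a 3-vertex subpath of $abcd$ with
end $p$. The second time, take $\{v,a,b,c,d\}$. The rest of the proof is unchanged.
\end{proof}

Some edge-coloring argument is to be expected in any proof of
Theorem~\ref{thm:fork}. Let $G$ be the line graph of a graph with girth at least~7
and maximum degree $\Delta$. Then $G$ is $\{\text{fork},\text{antifork}\}$-free, and
$\had_2(G)\le\Delta$ by the proof of~\cite[Proposition~3.3]{CY}. Since
$\had_2^+(G)\le\had_2(G)+1$, Theorem~\ref{thm:fork} implies Vizing's theorem for
graphs of girth at least~7.

Finally, \cite{CY} announces that Carter has extended the work there, with computer
assistance, to the complements of line graphs of all multigraphs. These graphs are
co-claw-free but may contain a co-gem, so Section~\ref{sec:gem} does not apply to
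them as it stands.

\begin{problem}
Can a reduction like the one in Section~\ref{sec:gem} give a short, computer-free
proof of Hadwiger's inequality for complements of line graphs of multigraphs?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CV} K.~Cameron and K.~Vu\v{s}kovi\'c.
Hadwiger's Conjecture for some hereditary classes of graphs: a survey.
\emph{Bull. EATCS} 131, 2020.

\bibitem{CY} D.~Carter and J.~H.~Yip.
Hadwiger's Conjecture for $\{$co-claw, co-gem$\}$-free graphs and
$\{$fork, antifork$\}$-free graphs. arXiv:2605.28050, 2026.

\bibitem{CCS} M.~Chudnovsky, L.~Cook, and P.~Seymour.
Excluding the fork and antifork.
\emph{Discrete Math.} 343(5):111786, 2020.

\bibitem{SPGT} M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas.
The strong perfect graph theorem.
\emph{Ann. of Math.} 164:51--229, 2006.

\bibitem{Hadwiger} H.~Hadwiger.
\"Uber eine Klassifikation der Streckenkomplexe.
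\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88:133--142, 1943.

\bibitem{Micu} E.~Micu.
\emph{Graph minors and Hadwiger's conjecture}.
Ph.D. thesis, The Ohio State University, 2005.

\bibitem{OpenAI} OpenAI.
A counterexample to Hadwiger's conjecture.
Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Seinsche} D.~Seinsche.
On a property of the class of $n$-colorable graphs.
\emph{J. Combin. Theory Ser. B} 16:191--193, 1974.

\bibitem{Seymour} P.~Seymour.
Hadwiger's conjecture.
In \emph{Open Problems in Mathematics}, pages 417--437. Springer, 2016.

\bibitem{ST} Z.-X.~Song and T.~Tibbetts.
Dominating Hadwiger's Conjecture holds for all $2K_2$-free graphs.
arXiv:2510.12567, 2025.

\bibitem{Vizing} V.~G.~Vizing.
On an estimate of the chromatic class of a $p$-graph.
\emph{Diskret. Analiz} 3:25--30, 1964.

\end{thebibliography}
\end{document}
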